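\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
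\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Causal boundary conditions]{Causal boundary conditions for Lorentzian Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a spacetime with timelike boundary, non-local boundary conditions for the Dirac operator can transmit signals faster than light, while smooth local ones may be topologically obstructed.
We show that, nevertheless, every Dirac or Weyl operator on a spatially compact globally hyperbolic spacetime with timelike boundary of dimension at least three has a boundary condition whose Cauchy problem is well posed in $L^2$, unitary and causal.
In the static case it can be chosen independent of time.
For chiral operators this has a price: causality forces essential spectrum near every energy, and each selfadjoint elliptic boundary condition sends signals of a fixed size across a fixed distance in arbitrarily short time.
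\end{abstract}

\maketitle

\section*{Introduction}

A relativistic field confined to a bounded region is described by a wave equation on a spacetime with timelike boundary, together with a boundary condition.
For a fermion one asks two things of this condition.
The time evolution should be \emph{unitary}, so that no charge is lost at the wall, and it should be \emph{causal}, so that no signal outruns light.
This paper is about whether both requirements can be met.

Smooth local selfadjoint boundary conditions meet them.
This goes back to Friedrichs \cite{F} and Lax and Phillips \cite{LP}; for globally hyperbolic spacetimes see \cite{GrM,GiM}.
Such conditions need not exist, however.
Gro{\ss}e, Uribe and Van Den Bosch \cite{GUV} showed that the Weyl operator in three space dimensions has one only if the boundary carries a unit vector field, which excludes the ball, and that it never has an elliptic one.
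Topological obstructions of this kind originate with Atiyah and Bott \cite{AB}.
In quantum field theory they are reflected in the principle that anomalies obstruct symmetry preserving boundaries \cite{JSY,TW}.

One way around the obstruction is to use boundary conditions which are non-local in space.
Drago, Gro{\ss}e and Murro \cite{DGM} imposed Atiyah-Patodi-Singer (APS) conditions on the level sets of a temporal function, and B\"ar and Gehring \cite{BG} introduced a general class of admissible conditions of this type.
B\"ar and Gehring also noticed, in the example of transmission conditions, that a wave reaching the boundary can reappear at once at a distant boundary point.
This led them to raise the possibility that, whenever local conditions are obstructed, there is no physical boundary condition at all \cite[Section~5.1]{BG}.

We answer this question.
If physical means unitary and causal, then physical boundary conditions always exist in spacetime dimension at least three, even for a single Weyl fermion in a ball.
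If one also demands discrete spectrum, then a chiral fermion has none, and causality fails by an amount which no choice of boundary condition can make small.

Section~\ref{sec:riem} collects what we need about Dirac-type operators on Riemannian manifolds.
In Section~\ref{sec:lor} we consider arbitrary unitary evolutions for the Dirac equation.
We show that such an evolution is causal exactly if its boundary condition is preserved by multiplication with smooth functions, see Theorem~\ref{thm:local}.
No regularity of the boundary condition is assumed.

The main existence result is Theorem~\ref{thm:main} in Section~\ref{sec:ibvp}.
It rests on the observation that a local boundary condition may jump across \emph{spacelike} hypersurfaces without harm to unitarity or causality.
Two conditions, each defined on part of the boundary, can therefore be joined along an interface which moves back and forth faster than light.
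This removes the topological obstruction.
The geometry resembles the tent pitching meshes of numerical analysis \cite{US}.
We obtain Green's operators with the usual support properties.

On a static spacetime one wants a time-independent condition, and this needs a different idea.
In Section~\ref{sec:static} we concentrate the obstruction at one point of each boundary component and arrange that infinitely many surface waves flow into and out of that point.
Matching them gives a causal selfadjoint Hamiltonian, see Theorem~\ref{thm:static}.

Section~\ref{sec:chiral} treats the limits of causality for chiral operators.
It is known that the boundary map in $K$-homology obstructs spectral triples on manifolds with boundary, see \cite{BDT}, \cite[Section~2.2]{FGMR} and, for related recent work, \cite{EL}.
Combined with Theorem~\ref{thm:local}, this already rules out causal extensions with discrete spectrum.
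We prove a uniform statement, Theorem~\ref{thm:nogo}: there is a $\delta>0$ such that \emph{every} extension with discrete spectrum carries an amplitude $\delta$ across a distance $\delta$ in arbitrarily short time.
Additional degrees of freedom on the boundary do not help.
Theorem~\ref{thm:nogot} gives the same conclusion for time-dependent elliptic boundary conditions.

Section~\ref{sec:examples} contains examples.
We show that APS conditions are never causal, give an exact criterion for static four-dimensional spacetimes, and bound the gaps in the essential spectrum for the ball.

Our existence theorems concern square integrable solutions.
We do not claim that these solutions are smooth.
Whether a Weyl fermion in a ball has a causal unitary evolution with smooth solutions remains open.

\section{Dirac-type operators on Riemannian manifolds with boundary}\label{sec:riem}

Let $(\Sigma,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary.
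We write $d$ for the intrinsic distance and $\eta$ for the inward unit conormal, and we identify vectors with covectors.
Let $E\to\Sigma$ be a Hermitian vector bundle.
Scalar products are linear in the first argument.
The subscript $\cc$ indicates compact support in the interior.

By a \emph{Dirac-type operator} we mean a formally selfadjoint first-order operator $D$ on $E$ with
\[
D(fu)=fDu-i\,c(df)u,\qquad c(\xi)^*=c(\xi),\qquad c(\xi)^2=|\xi|^2 .
\]
The smooth density used to define $L^2$ is immaterial, since any two choices are intertwined by multiplication with a function.
On $\dom D_{\max}=\{u\in L^2;\ Du\in L^2\}$ we have the Hermitian form
\[
q(u,v):=(iDu,v)+(u,iDv).
\]
For smooth sections it equals $-\int_{\partial\Sigma}\langle c(\eta)u,v\rangle$.
A \emph{selfadjoint extension} of $D$ is a selfadjoint operator in $L^2(\Sigma,E)$ extending $D|_{C^\infty_\cc}$.
It is necessarily a restriction of $D_{\max}$.

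\begin{defi}
A smooth subbundle $L$ of $E$ over an open subset of $\partial\Sigma$ is \emph{Lagrangian} if $c(\eta)L=L^\perp$.
\end{defi}

\begin{ex}\label{ex:LX}
Let $X$ be a nowhere vanishing vector field on an open subset of $\partial\Sigma$.
Since $c(X)$ anticommutes with $c(\eta)$, the bundle $L_X:=\ker(c(X)-|X|)$ is Lagrangian.
Recall that a connected noncompact manifold always has a nowhere vanishing vector field.
Hence, if $Z$ consists of one point from each component of $\partial\Sigma$, there is such an $X$ on $\partial\Sigma\setminus Z$.
\end{ex}

We use the following classical theorem both on $\Sigma$ and on the spacetime.

\begin{thm}[Lax and Phillips \cite{LP}, see also \cite{Ra}]\label{thm:LP}
Let $Q$ be a formally skew-adjoint first-order operator with smooth coefficients on a manifold with smooth boundary.
Assume that its coefficient $\sigma$ of the normal derivative is invertible along the boundary.
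Let $L$ be a smooth subbundle over the boundary with $\sigma L=L^\perp$, and let $\cC$ be the space of compactly supported smooth sections with boundary values in $L$.
Suppose that $u\in L^2$ has compact support, that $Qu\in L^2$ in the interior, and that $(Qu,v)+(u,Qv)=0$ for all $v\in\cC$.
Then $u$ is a limit of elements of $\cC$ in the graph norm of $Q$.
\end{thm}

The next lemma is a quantitative form of the familiar relation between propagation and commutators, compare \cite[Chapter~10]{HR}.
A representation of $C(\Sigma)$ extends to bounded Borel functions, and $1_K$ denotes the indicator function of $K$.

\begin{lem}\label{lem:comm}
Let $T$ be a contraction on a Hilbert space carrying a unital $*$-repre\-sen\-tation of $C(\Sigma)$.
Let $f\colon\Sigma\to[-1,1]$ be continuous, $a>0$ and $\eps\ge0$.
Assume $\|1_{K'}T1_K\|\le\eps$ for all compact $K,K'$ such that $|f(x)-f(x')|>a$ on $K\times K'$.
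Then
\[
\|[T,f]\|\le 3a+48\,\eps a^{-2}.
\]
\end{lem}

\begin{proof}
We may assume $a\le1$.
Let $P_j$ be the indicator function of $\{ja\le f<(j+1)a\}$.
At most $4/a$ of these are nonzero.
Put $\tilde f=\sum_j ja\,P_j$.
Since $|f-\tilde f-\frac a2|\le\frac a2$, we have $\|[T,f-\tilde f]\|\le a$.
Moreover,
\[
[T,\tilde f]=\sum_{j,k}(k-j)a\,P_jTP_k .
\]
The terms with $k-j=1$ add up to an operator of norm at most $a$, and so do those with $k-j=-1$.
If $|k-j|\ge2$, then exhausting the two sets by compact subsets gives $\|P_jTP_k\|\le\eps$.
There are at most $16a^{-2}$ such nonzero terms, and in each of them $|k-j|a\le3$.
\end{proof}

\section{The Dirac equation on spacetimes with timelike boundary}\label{sec:lor}

\subsection{Standard setup}
A spatially compact globally hyperbolic spacetime with timelike boundary splits as $\R\times\Sigma$, with metric conformal to $-dt^2+g_t$, see \cite[Theorem~1.1]{AFS}.
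If it is spin, then a conformal rescaling and parallel transport along the $t$-lines turn the Dirac operator into $\partial_t+iD_t$, up to bundle isomorphisms on both sides; see \cite[Sections~3.3 and 3.4]{BG}.
The same reduction applies to twisted Dirac operators.
For odd $n$ it also applies to the \emph{Weyl operator}, the restriction to spinors of one chirality.
All these cases are covered by the following setting.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $M=\R\times\Sigma$ carries the metric $-dt^2+g_t$, with $\Sigma$ as in Section~\ref{sec:riem}. The distance of $g_t$ is denoted by $d_t$.
\item $D_t$ is a smooth family of Dirac-type operators for $g_t$, formally selfadjoint on a fixed Hilbert space $\cH=L^2(\Sigma,E)$.
\item\label{S3} $\cD=\partial_t+iD_t$ acts on $L^2(M,E)=L^2(\R,\cH)$.
\end{enumerate}

We call the setup \emph{static} if $D_t=D$ does not depend on $t$.
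We have
\[
\cD(f\psi)=f\cD\psi+\sigma(df)\psi,\qquad \sigma(df)=\partial_tf+c_t(d_\Sigma f).
\]
A smooth real function $\tau$ is \emph{temporal} if $\partial_t\tau>|d_\Sigma\tau|_{g_t}$.
In that case $\sigma(d\tau)$ is positive definite.
A \emph{causal curve} is the graph of a Lipschitz curve $\gamma$ in $\Sigma$ with $|\dot\gamma(t)|_{g_t}\le1$ almost everywhere.
This defines the causal future $J_+(A)$ and past $J_-(A)$ of a set $A\subseteq M$, and we put $J(A)=J_+(A)\cup J_-(A)$.

\subsection{Dynamics and their boundary conditions}
Let $O\subseteq M$ be open; it may contain boundary points.
Let $\cW(O)$ be the space of $\psi\in L^2$ with compact support in $O$ such that $\cD\psi\in L^2$, where $\cD$ is applied in the interior of $M$.
On $\cW(O)$ we consider the Hermitian form
\[
\omega(\psi,\phi):=(\cD\psi,\phi)+(\psi,\cD\phi).
\]
For smooth $f$ it satisfies
\begin{equation}\label{eq:sym}
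\omega(f\psi,\phi)=\omega(\psi,\bar f\phi).
\end{equation}
The annihilator of a subspace $\cB\subseteq\cW(O)$ with respect to $\omega$ is denoted by $\cB^\omega$.

\begin{defi}
A \emph{dynamics} is a strongly continuous family of unitary operators $U(t,s)$ on $\cH$, $s,t\in\R$, such that $U(t,s)U(s,r)=U(t,r)$ and such that $\cD\,U(\cdot,s)u=0$ in the interior of $M$ for all $s\in\R$ and $u\in\cH$.
\begin{enumerate}[(a)]
\item It is \emph{causal} if $U(\cdot,s)u$ is always supported in $J(\{s\}\times\supp u)$.
\item It has \emph{finite speed} if for each compact interval $I$ there is a $v>0$ such that $1_{K'}U(t,s)1_K=0$ for all $s,t\in I$ and all compact $K,K'$ with $d_0(K,K')>v|t-s|$.
\end{enumerate}
\end{defi}

In the static case each selfadjoint extension $H$ of $D$ yields the dynamics $e^{-i(t-s)H}$, and we call $H$ causal if this dynamics is.

In the spirit of Howland \cite{Ho}, we define the \emph{boundary condition of} $U$ as
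\[
\cB_U:=\{U(\cdot,0)w(\cdot);\ w\in H^1(\R,\cH)\text{ with compact support}\}.
\]
We have $\cD(U(\cdot,0)w)=U(\cdot,0)w'$, first for $w=h(t)u$ and then by density.
Hence $\cB_U\subseteq\cW(M)$.
Given $\psi\in\cW(M)$, write $\psi=U(\cdot,0)w_0$ and $\cD\psi=U(\cdot,0)w_1$.
Then $\psi\in\cB_U^\omega$ says precisely that $w_1$ is the weak derivative of $w_0$.
Thus
\begin{equation}\label{eq:BU}
\cB_U^\omega=\cB_U .
\end{equation}

\subsection{Causality and locality}

\begin{thm}\label{thm:local}
Assume \ref{S1}--\ref{S3}.
For a dynamics $U$ the following are equivalent:
\begin{enumerate}[(1)]
\item $U$ has finite speed;
\item $f\cB_U\subseteq\cB_U$ for all $f\in C^\infty(M)$;
\item $U$ is causal.
\end{enumerate}
If the setup is static and $U(t,s)=e^{-i(t-s)H}$ for a selfadjoint extension $H$ of $D$, then these are also equivalent to:
\begin{enumerate}[(1),resume]
\item $f\dom H\subseteq\dom H$ for all $f\in C^\infty(\Sigma)$.
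\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1).
Assume (1) and let $f\in C^\infty(M)$ be real.
On a compact interval we may assume that $|f|\le1$ and that $f(s,\cdot)$ is $\ell$-Lipschitz for $d_0$.
Lemma~\ref{lem:comm} with $\eps=0$ gives
\begin{equation}\label{eq:lip}
\|[U(t,s),f(s,\cdot)]\|\le3\ell v|t-s| .
\end{equation}
Hence $t\mapsto U(0,t)f(t,\cdot)U(t,0)$ is locally Lipschitz in the operator norm.
Multiplication by it preserves the compactly supported elements of $H^1(\R,\cH)$, which is (2).
In the static case \eqref{eq:lip} gives $\|(e^{-itH}-1)fu\|=O(|t|)$ for $u\in\dom H$ and $f\in C^\infty(\Sigma)$, which implies (4).

Now assume (2) or (4), and let $\psi=U(\cdot,s)u$.
We claim that, for real $f\in C^\infty(M)$,
\begin{equation}\label{eq:flux}
\frac{d}{dt}(f\psi,\psi)_\cH=(\sigma(df)\psi,\psi)_\cH
\end{equation}
in the sense of distributions.
Under (2) this is the identity $\omega(hf\psi,\kappa\psi)=0$, where $h,\kappa\in C_c^\infty(\R)$ and $\kappa=1$ near $\supp h$.
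Under (4) it follows by differentiation if $u\in\dom H$, and in general by density.
Equation \eqref{eq:flux} extends to locally Lipschitz $f$, because such an $f$ is a locally uniform limit of smooth functions whose differentials are locally bounded and converge almost everywhere.

Fix a compact time interval.
There is a $C$ such that on it $g_t\le(1+Ch)^2g_r$ whenever $|t-r|\le h$.
If $K=\supp\psi(r)$ is nonempty, put
\[
f(t,x)=\max\{0,\ d_r(x,K)-(1+Ch)(t-r)\}.
\]
Then $\sigma(df)\le0$ almost everywhere for $r\le t\le r+h$.
The continuous nonnegative function $(f\psi,\psi)_\cH$ vanishes at $t=r$, hence by \eqref{eq:flux} also at $t=r+h$.
So each point of $\supp\psi(r+h)$ has $d_r$-distance at most $(1+Ch)h$ from $\supp\psi(r)$.

Let $t>s$ and $x\in\supp\psi(t)$.
Subdivide $[s,t]$ into steps of length $h$ and concatenate shortest paths.
This gives a curve $[s,t]\to\Sigma$ from $\supp u$ to $x$ with speed at most $(1+Ch)^2$.
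By the Arzel\`a-Ascoli theorem a subsequence converges, as $h\to0$, to a curve whose graph is causal.
The case $t<s$ is symmetric.
Since $J(\{s\}\times\supp u)$ is closed, again by Arzel\`a-Ascoli, this proves (3).
\end{proof}

\section{Causal initial boundary value problems}\label{sec:ibvp}

Throughout this section we assume \ref{S1}--\ref{S3}.
Let $L$ be a smooth subbundle of $E$ over an open set $\Omega\subseteq\partial M$ which is Lagrangian for $D_t$ at each time $t$.
For open $O\subseteq M$ let $\cC_L(O)$ be the space of smooth sections with compact support in $O$ which vanish near $\partial M\setminus\Omega$ and take values in $L$ on $\Omega$.
Put
\[
\cB_L(O):=\cC_L(O)^\omega\subseteq\cW(O),\qquad \cB_L:=\cB_L(M).
\]
We have $\cC_L(O)\subseteq\cB_L(O)$.
By \eqref{eq:sym}, $\cB_L(O)$ is preserved by multiplication with smooth functions, and $\cB_L(O')=\cB_L(O)\cap\cW(O')$ for $O'\subseteq O$.
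We say that $\psi\in L^2_{\mathrm{loc}}(M,E)$ \emph{satisfies the boundary condition} $L$ if $f\psi\in\cB_L$ for all $f\in C^\infty_c(M)$.

\begin{defi}\label{def:jumps}
We say that $L$ \emph{has only spacelike jumps} if each point of $\partial M$ has a neighborhood $O$ in $M$ with the following property.
There are temporal functions $\tau_1,\dots,\tau_k$ on $O$, $k\ge0$, and for each $e\in\{\pm1\}^k$ a Lagrangian subbundle $L_e$ over all of $O\cap\partial M$, such that the set
\[
\partial M\cap\{e_1\tau_1>0,\dots,e_k\tau_k>0\}
\]
is contained in $\Omega$ and $L=L_e$ on it.
\end{defi}

\begin{thm}\label{thm:main}
Assume \ref{S1}--\ref{S3}.
\begin{enumerate}[(1)]
\item There exists a Lagrangian subbundle $L$ with only spacelike jumps.
\item For each such $L$ there is a unique dynamics $U$ with $\cB_U=\cB_L$, and $U$ is causal.
\item Given $s\in\R$, $u\in\cH$ and $F\in L^2_{\mathrm{loc}}(M,E)$, there is a unique $\psi\in C^0(\R,\cH)$ which satisfies the boundary condition $L$ and solves $\cD\psi=F$, $\psi(s)=u$.
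It is given by
\begin{equation}\label{eq:duhamel}
\psi(t)=U(t,s)u+\int_s^tU(t,r)F(r)\,dr .
\end{equation}
In particular, it depends continuously on $(u,F)$.
\end{enumerate}
\end{thm}

We derive local estimates in Subsection~\ref{ss:energy} and use them in Subsection~\ref{ss:jumps} to show that no charge is lost at a spacelike jump.
Parts (2) and (3) are proved in Subsection~\ref{ss:wp}, and part (1) in Subsection~\ref{ss:constr}.

\subsection{Energy estimates and local solvability}\label{ss:energy}
Call $L$ \emph{selfadjoint on} $O$ if $\omega$ vanishes on $\cB_L(O)$.
In that case $\cB_L(O)^\omega=\cB_L(O)$.
Selfadjointness is a local property: if $\sum f_j^2=1$ with real $f_j$, then \eqref{eq:sym} gives $\omega(\psi,\psi)=\sum\omega(f_j\psi,f_j\psi)$.

\begin{lem}\label{lem:energy}
Let $L$ be selfadjoint on $O$.
\begin{enumerate}[(1)]
\item $\cC_L(O)$ is dense in $\cB_L(O)$ in the graph norm of $\cD$.
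\item Let $\psi\in\cB_L(O)$ and let $f\ge0$ be smooth with $\pm\sigma(df)\ge0$. Then
\[
\int fe^{\pm2t}|\psi|^2\le\int fe^{\pm2t}|\cD\psi|^2 .
\]
\item Let $\alpha,\beta$ be temporal functions on $O$ such that $C=\{\alpha\ge0\ge\beta\}$ is compact.
For each $F\in L^2$ supported in $C$ there is a $\chi\in L^2$ supported in $C$ such that $\cD\chi=F$ on $\{\beta<0\}$ and $f\chi\in\cB_L(O)$ for all $f\in C_c^\infty(\{\beta<0\})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T$ be the closure in $L^2(O)$ of $\cD$ on $\cC_L(O)$.
Let $\psi\in\cB_L(O)$ and choose $f\in C_c^\infty(O)$ equal to $1$ near $\supp\psi$.
If $\phi\in\dom T^*$, then $T^*\phi=-\cD\phi$ and $f\phi\in\cB_L(O)$.
The identity $\omega(\psi,f\phi)=0$ reads $(\psi,T^*\phi)=(\cD\psi,\phi)$.
Hence $\psi\in\dom T^{**}=\dom T$.

(2) For $w=fe^{\pm2t}$ we have $\pm\sigma(dw)\ge2w$ and
\[
0=\omega(w\psi,\psi)=(\sigma(dw)\psi,\psi)+2\Rea(w\cD\psi,\psi).
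\]
The claim follows from the Cauchy-Schwarz inequality.

(3) Let $\phi\in\cC_L(\{\beta<0\})$.
Apply (2) with $f=h(\alpha)$, where $h$ runs through nondecreasing smooth functions increasing to $1_{(0,\infty)}$.
This gives $\|\phi\|_{L^2(C)}\le c\|\cD\phi\|_{L^2(C)}$ with $c$ independent of $\phi$.
So $\cD\phi|_C\mapsto-(\phi,F)$ is a well-defined bounded functional on a subspace of $L^2(C)$.
Hence there is a $\chi\in L^2(C)$ with $(\cD\phi,\chi)+(\phi,F)=0$ for all such $\phi$.
Taking $\phi$ supported in the interior shows $\cD\chi=F$ on $\{\beta<0\}$.
Replacing $\phi$ by $\bar f\phi$ with $\phi\in\cC_L(O)$ shows $f\chi\in\cB_L(O)$.
\end{proof}

\subsection{Spacelike jumps}\label{ss:jumps}

\begin{prop}\label{prop:jumps}
If $L$ has only spacelike jumps, then it is selfadjoint on $M$.
\end{prop}

\begin{proof}
The statement is local, and near interior points it follows from Theorem~\ref{thm:LP}.
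Shrinking $\Omega$ can only enlarge $\cB_L$.
We may therefore work on a set $O$ as in Definition~\ref{def:jumps} and assume that $\Omega$ is the complement of the sets $\{\tau_j=0\}$ in $O\cap\partial M$.

We use induction on $k$.
For $k=0$ the claim follows from Theorem~\ref{thm:LP}.
Let $k\ge1$ and $\tau=\tau_k$.
Let $L^\pm$ be the bundle defined by $\tau_1,\dots,\tau_{k-1}$ and those $L_e$ with $e_k=\pm1$.
By induction, $L^\pm$ is selfadjoint on $O$.
Moreover, $L=L^\pm$ on $\{\pm\tau>0\}$.
It remains to treat a neighborhood of a point $(t_0,x_0)$ where $\tau$ vanishes.

\step{(1.) Localization.}
Using a chart around $x_0$, put
\[
\alpha=t-t_0+\eps,\qquad \beta=t-t_0+|x-x_0|^2-\eps .
\]
After shrinking first $O$ and then $\eps>0$, both functions are temporal on $O$ and $C=\{\alpha\ge0\ge\beta\}$ is compact.
Let $O'=\{\alpha>0>\beta\}$ and $\psi\in\cB_L(O')$.
We have to show $\omega(\psi,\psi)=0$.

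\step{(2.) Continuation across the jump.}
We construct $\psi_\pm\in\cB_{L^\pm}(O')$ with $\psi_\pm=\psi$ on $\{\pm\tau>0\}$.
By time reversal it suffices to find $\psi_-$.
Apply Lemma~\ref{lem:energy}(3) to $L^-$ and $F=\cD\psi$, and let $\chi$ be the solution.

Let $h\ge0$ be a smooth nonincreasing function which vanishes near $[0,\infty)$, and put $f=h(\tau)h(\beta)$.
Then $\sigma(df)\le0$, and $C\cap\supp f$ is a compact subset of $\{\tau<0,\beta<0\}$.
Choose $\kappa\in C_c^\infty(\{\tau<0,\beta<0\})$ equal to $1$ near this subset.
The section $\kappa(\psi-\chi)$ lies in $\cB_{L^-}(O)$, and $\cD(\kappa(\psi-\chi))=\sigma(d\kappa)(\psi-\chi)$ vanishes on $\supp f$.
By Lemma~\ref{lem:energy}(2), $\psi=\chi$ where $f>0$.
As $h$ is arbitrary, $\psi=\chi$ on $\{\tau<0,\beta<0\}$.
Now let $\psi_-$ be the product of $\chi$ with a function in $C_c^\infty(O')$ which equals $1$ on $\supp\psi$.

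\step{(3.) Traces on the jump.}
Let $\omega_\pm$ be defined like $\omega$, but integrating only over $\{\pm\tau>0\}$.
The hypersurface $S=O'\cap\{\tau=0\}$ is transverse to $\partial M$.
For $\phi,\phi'\in\cC_{L^\pm}(O')$ the divergence theorem gives
\begin{equation}\label{eq:trace}
\omega_\pm(\phi,\phi')=\mp(\phi|_S,\phi'|_S)_S,\qquad (\phi,\phi')_S:=\int_S\langle\sigma(d\tau)\phi,\phi'\rangle\,d\mu ,
\end{equation}
where $\mu$ is a smooth positive density.
There is no contribution from $\partial M$, since $L^\pm$ is Lagrangian.
Because $\tau$ is temporal, $(\cdot,\cdot)_S$ is positive definite.
By Lemma~\ref{lem:energy}(1), restriction to $S$ therefore extends continuously to a map from $\cB_{L^\pm}(O')$ to the corresponding $L^2$-space on $S$, and \eqref{eq:trace} remains valid.

Let $u_\pm$ be the trace of $\psi_\pm$.
For $\phi\in C^\infty_\cc(O',E)$ we have
\[
0=\omega(\psi,\phi)=\omega_-(\psi_-,\phi)+\omega_+(\psi_+,\phi)=(u_--u_+,\phi|_S)_S .
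\]
Hence $u_-=u_+$, and so $\omega(\psi,\psi)=(u_-,u_-)_S-(u_+,u_+)_S=0$.
\end{proof}

\subsection{Well-posedness}\label{ss:wp}
We prove parts (2) and (3) of Theorem~\ref{thm:main}.
For $\psi\in\cC_L(M)$ we have
\begin{equation}\label{eq:cons}
\|\psi(t)\|_\cH^2-\|\psi(s)\|_\cH^2=2\Rea\int_s^t(\cD\psi,\psi)_\cH\,dr .
\end{equation}
Thus the graph norm controls $\sup_t\|\psi(t)\|_\cH$ on $\cC_L(M)$.
By Proposition~\ref{prop:jumps} and Lemma~\ref{lem:energy}(1), every $\psi$ satisfying the boundary condition lies in $C^0(\R,\cH)$ and obeys \eqref{eq:cons}.
This proves uniqueness in (3).

Let $u\in C^\infty_\cc(\Sigma,E)$ and choose $\phi\in C^\infty_\cc(M,E)$ with $\phi(s)=u$.
Apply Lemma~\ref{lem:energy}(3) with $\alpha=t-s$, $\beta=t-b$ and $F=-1_{\{t>s\}}\cD\phi$, for large $b$.
By \eqref{eq:cons} the solutions for different $b$ are compatible.
They define a $\chi_+$ which satisfies the boundary condition, vanishes for $t\le s$ and solves $\cD\chi_+=-1_{\{t>s\}}\cD\phi$.
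Time reversal gives the analogous $\chi_-$.
Then $\phi+\chi_++\chi_-$ is a solution of the homogeneous equation with value $u$ at time $s$.

The boundary condition is preserved under limits of solutions in $C^0(\R,\cH)$.
By \eqref{eq:cons}, evaluation at any time is therefore an isometry from the space of homogeneous solutions onto $\cH$.
This defines a dynamics $U$.
The sections $h(t)U(t,0)u$ with $h\in C_c^\infty(\R)$ lie in $\cB_L$ and span a dense subspace of $\cB_U$, so $\cB_U\subseteq\cB_L$.
Taking annihilators and using \eqref{eq:BU} gives $\cB_U=\cB_L$.
This equality determines $U$.
Since $\cB_L$ is preserved by multiplication with smooth functions, $U$ is causal by Theorem~\ref{thm:local}.
Finally, \eqref{eq:duhamel} lies locally in $\cB_U$ and solves the inhomogeneous problem.

\subsection{Construction of the boundary condition}\label{ss:constr}
We prove part (1).
Choose $Z$ and a nowhere vanishing vector field $X_1$ on $\partial\Sigma\setminus Z$ as in Example~\ref{ex:LX}.
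Let $V\subseteq\partial\Sigma$ be a union of coordinate balls, one around each point of $Z$, and let $X_2$ be a nowhere vanishing vector field on $V$.
Applying Example~\ref{ex:LX} at each time, we obtain Lagrangian subbundles $L_1$ over $\R\times(\partial\Sigma\setminus Z)$ and $L_2$ over $\R\times V$.

Choose $\rho\in C^\infty(\Sigma,[0,1])$ with $\rho=0$ on $Z$ and $\rho=1$ on $\partial\Sigma\setminus V$.
Let $\theta\colon\R\to[\frac13,\frac23]$ be a continuous sawtooth function, piecewise affine with locally finitely many break points, whose one-sided slopes satisfy
\[
|\theta'(t)|>\max_\Sigma|d\rho|_{g_t}.
\]
Such a function is obtained by letting $\theta$ run up and down often enough on each interval $[j,j+1]$.
Define
\[
L=\begin{cases}L_1&\text{where }\rho(x)>\theta(t),\\ L_2&\text{where }\rho(x)<\theta(t).\end{cases}
\]
Near a boundary point with $\rho\neq\theta$ the bundle $L$ is smooth.
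Near one with $\rho=\theta$ both $L_1$ and $L_2$ are defined, and $\theta$ is the maximum or the minimum of two affine functions $\theta_1,\theta_2$, possibly equal.
The functions $\tau_j=\operatorname{sgn}(\theta_j')(\theta_j-\rho)$ are temporal there, and their signs determine the sign of $\theta-\rho$.
So $L$ has only spacelike jumps.
The proof of Theorem~\ref{thm:main} is complete.
\qed

\begin{cor}
For $L$ as in Theorem~\ref{thm:main} and compactly supported $F\in L^2(M,E)$ put $G_\pm F(t)=\int_{\mp\infty}^tU(t,r)F(r)\,dr$.
Then $G_\pm F$ satisfies the boundary condition, and
\[
\cD G_\pm F=F,\qquad G_\pm\cD|_{\cB_L}=\mathrm{id},\qquad \supp G_\pm F\subseteq J_\pm(\supp F).
\]
Moreover, $(G_+F,F')=-(F,G_-F')$ for all such $F,F'$.
\end{cor}

\begin{proof}
This follows from $\cB_L=\cB_U$ and the causality and unitarity of $U$.
\end{proof}

\begin{rem}
The bundle $L$ is a field of subspaces of the spinor bundle on $\partial M$, and $\omega$ corresponds to the invariant Green form of the Dirac operator.
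So, once $L$ is chosen, the space of solutions does not depend on the temporal function used to split $M$.
\end{rem}

\section{Time-independent boundary conditions}\label{sec:static}

The boundary condition just constructed depends on time even if the spacetime is static.
This can be avoided.

\begin{thm}\label{thm:static}
Every Dirac-type operator $D$ on a compact manifold $\Sigma$ with boundary of dimension $n\ge2$ has a causal selfadjoint extension.
\end{thm}

The assumption on $n$ is needed.
The selfadjoint extensions of $-i\,d/dx$ on $[0,1]$ are given by $u(1)=e^{i\vartheta}u(0)$, and none of them is causal.

\begin{proof}
If $n=2$, then $\partial\Sigma$ has a unit vector field $X$.
By Theorem~\ref{thm:LP}, $D$ is essentially selfadjoint on smooth sections with boundary values in $L_X$, and Theorem~\ref{thm:local} applies.
From now on let $n\ge3$.
Let $Z$ consist of one point from each boundary component.

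\step{(1.) The vector field.}
Near $z\in Z$ choose an orthonormal frame $e_1,\dots,e_n$ such that $e_n=\eta$ along $\partial\Sigma$.
Define coordinates by starting at $z$ and following the flows of $e_1,\dots,e_n$, in this order, for times $x_1,\dots,x_n$.
Then $\Sigma$ corresponds to $\{x_n\ge0\}$, and $e_j=\partial_j$ along the $x_1$-axis.
Choose a unitary trivialization of $E$ in which the $c(e_j)=\gamma_j$ are constant matrices; this is possible because bundles of Clifford modules are locally trivial.
Write $x'=(x_2,\dots,x_n)$, $\hat x=x/|x|$ and $\gamma(x)=\sum x_j\gamma_j$.
Then
\begin{equation}\label{eq:flat}
iD=\sum_j\gamma_j\partial_j+O(|x'|)\,\nabla+O(1).
\end{equation}
On the punctured boundary near $z$ consider the unit vector field
\begin{equation}\label{eq:dipole}
X_0=2\hat x_1\sum_{j<n}\hat x_je_j-e_1 .
\end{equation}

For small $\eps$ consider the two cones $\{|x'|<\pm x_1,\ |x|<\eps\}$.
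Their intersections with $\partial\Sigma$ are contractible, and $S^{n-2}$ is connected.
So on each of these intersections any unit vector field is smoothly homotopic to $X_0$.
Start from a unit vector field on $\partial\Sigma\setminus Z$, and use a cutoff function as the homotopy parameter.
We obtain a smooth unit vector field $X$ on $\partial\Sigma\setminus Z$ which equals $X_0$ at the boundary points of
\[
C_\pm=\{2|x'|<\pm x_1,\ |x|<\eps/2\},
\]
for each $z\in Z$.

\step{(2.) Localization of the deficiency.}
Let $T$ be the closure of $D$ on the smooth sections which vanish near $Z$ and have boundary values in $L_X$.
This operator is symmetric.
Both $\dom T$ and $\dom T^*$ are preserved by multiplication with smooth functions.
By Theorem~\ref{thm:LP}, applied on $\Sigma\setminus Z$, an element of $\dom T^*$ which vanishes near $Z$ lies in $\dom T$.

Consider the separable Hilbert space $\cK=\dom T^*/\dom T$.
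By von Neumann's theory, $q$ induces on $\cK$ a form represented by a bounded invertible selfadjoint operator.
The selfadjoint extensions of $T$ correspond to the subspaces of $\cK$ which equal their own $q$-annihilator.

Smooth functions vanishing near $Z$ act as zero on $\cK$.
Choose real cutoff functions $\chi_z$ with disjoint supports and $\chi_z=1$ near $z$.
They act on $\cK$ as bounded, $q$-symmetric, mutually annihilating idempotents whose sum is the identity.
This gives a $q$-orthogonal decomposition $\cK=\bigoplus_z\cK_z$.
On each $\cK_z$ the form $q$ is again represented by a bounded invertible selfadjoint operator.
Therefore $\cK_z$ is the $q$-orthogonal sum of closed subspaces $\cK_z^\pm$ on which $\pm q$ is a Hilbert space scalar product.

\step{(3.) Surface waves.}
We show that both $\cK_z^+$ and $\cK_z^-$ are infinite dimensional.
We start from the flat surface waves known in physics as Fermi arc states, see e.g.\ \cite{Wi}.

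For $0\ne\xi\in\R^{n-2}$ put $\gamma(\xi)=\sum_{1<j<n}\xi_j\gamma_j$.
The matrix $I(\xi)=i\gamma_n\gamma(\xi)/|\xi|$ is a Hermitian involution which commutes with $\gamma_1$ and is odd in $\xi$.
Choose $a_0\neq0$ with $\gamma_1a_0=a_0$.
There is a nonempty open set of $\xi$ on which $(1+I(\xi))a_0\ne0$.
For a smooth function $b$ with compact support in this set define
\[
F(y)=\int e^{i\xi\cdot(y_2,\dots,y_{n-1})-|\xi|y_n}\,b(\xi)\,(1+I(\xi))a_0\,d\xi
\]
on the half-space $\{y=(y_2,\dots,y_n);\ y_n\ge0\}$.
These functions form an infinite dimensional space.
They decay rapidly together with all derivatives, and they satisfy
\[
\gamma_1F=F,\qquad\sum_{j\ge2}\gamma_j\partial_jF=0 .
\]
By the conformal covariance of the flat Dirac operator, the Kelvin transform
\[
u(x)=\frac{\gamma(x)}{|x|^n}\,F\Big(\frac{x'}{|x|^2}\Big)
\]
satisfies $\sum\gamma_j\partial_ju=0$ for $x\neq0$.
The identity $\gamma(\hat x)\gamma_1\gamma(\hat x)=2\hat x_1\gamma(\hat x)-\gamma_1$ and \eqref{eq:dipole} show that $c(X_0)u=u$ on the boundary.
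For every $k$ and small $|x|$ we have
\begin{equation}\label{eq:decay}
|u|+|x'|\,|\nabla u|\le C_k|x|^{1-n}\big(1+|x'|/|x|^2\big)^{-k}.
\end{equation}
For large $k$ the right hand side is square integrable on $C_\pm$, as the substitution $x'=x_1^2y$ shows.

Let $u_\pm=\kappa(|x|)\kappa_\pm(\hat x)u$, where $\kappa=1$ near $0$, $\kappa_\pm=1$ near $(\pm1,0,\dots,0)$, and the product of the cutoffs is supported in $C_\pm\cup\{0\}$.
The gradient of $\kappa_\pm(\hat x)$ is $O(|x|^{-1})$.
It is supported where $|x'|\ge\mathrm{const}\cdot|x|$, and there $u=O(|x|^\infty)$.
So \eqref{eq:flat} and \eqref{eq:decay} give $u_\pm\in\dom D_{\max}$.
Since $u_\pm$ is smooth away from $z$ and has boundary values in $L_X$, it lies in $\dom T^*$.
Its class lies in $\cK_z$.

Apply Green's formula on $\{\pm x_1>r\}$.
Only the face $\{x_1=\pm r\}$ contributes.
Substituting $x'=r^2y$ and using \eqref{eq:decay} for dominated convergence, we obtain
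\[
q(u_\pm,u_\pm)=\mp\lim_{r\to0}\int_{\{x_1=\pm r\}}\langle(\gamma_1+O(|x'|))u_\pm,u_\pm\rangle\,dx'=\mp\int|F(y)|^2\,dy .
\]
As $u_\pm$ depends linearly on $F$, the space $\cK_z$ has infinite dimensional subspaces on which $q$ is positive definite, and others on which it is negative definite.
This proves the claim.

\step{(4.) The extension.}
For each $z$ choose a unitary map $\cK_z^+\to\cK_z^-$.
The direct sum of the graphs is its own $q$-annihilator, so it defines a selfadjoint extension $H$ of $T$.
A smooth function which is constant near each $z$ acts as a scalar on each $\cK_z$.
Hence it preserves $\dom H$.

For arbitrary $f\in C^\infty(\Sigma)$ put $f_j=f-\sum_z\chi_{z,j}\cdot(f-f(z))$, where $\chi_{z,j}$ equals $1$ near $z$, is supported in the ball of radius $1/j$ about $z$, and has gradient $O(j)$.
Then $f_j$ is constant near each $z$ and $f_j\to f$ uniformly.
The differentials $df_j$ are uniformly bounded and converge to $df$ outside $Z$.
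For $u\in\dom H$ we thus have $f_ju\to fu$ in the graph norm, so $fu\in\dom H$.
By Theorem~\ref{thm:local}, $H$ is causal.
\end{proof}

\section{Violation of causality for chiral operators}\label{sec:chiral}

In this section $n$ is odd and $\Sigma$ is spin, with spinor bundle $S$ and Clifford multiplication $c_S$.
Decomposing $E$ under the action of the volume element, we can write
\[
E=S\otimes(W_+\oplus W_-),\qquad c=c_S\otimes(1\oplus-1),
\]
with Hermitian bundles $W_\pm$.

\begin{defi}
We call $D$ \emph{anomalous} if $\ch W_+-\ch W_-$ has nonzero restriction to $H^*(\partial\Sigma;\mathbb{Q})$.
\end{defi}

Every twisted Weyl operator is anomalous, since for it exactly one of $W_\pm$ is zero.

We allow additional degrees of freedom on the wall.
A \emph{generalized extension} of $D$ consists of a Hilbert space $\cH_\partial$ with a unital $*$-representation of $C(\partial\Sigma)$ and a selfadjoint operator $H$ in $L^2(\Sigma,E)\oplus\cH_\partial$ which extends $D|_{C^\infty_\cc}$.
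Functions on $\Sigma$ act on $\cH_\partial$ through their boundary values.
The case $\cH_\partial=0$ is that of ordinary extensions.

\begin{thm}\label{thm:nogo}
Let $D$ be anomalous.
There are constants $\delta,R,\Lambda_0>0$, depending only on the principal symbol of $D$, with the following property.
Let $H$ be a generalized extension whose essential spectrum misses an open interval of length $2\Lambda\ge2\Lambda_0$.
Then there are a time $0<t\le R/\Lambda$ and compact sets $K,K'\subseteq\Sigma$ with
\[
d(K,K')\ge\delta\qquad\text{and}\qquad\|1_{K'}e^{-itH}1_K\|\ge\delta .
\]
\end{thm}

If $H$ has discrete spectrum, then $t$ can thus be taken arbitrarily small.
If $H$ is causal, then its essential spectrum meets every open interval of length greater than $2\max\{\Lambda_0,R/\delta\}$.

For the time-dependent version we need a definition, which makes sense in any dimension.

\begin{defi}\label{def:regular}
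Assume \ref{S1}--\ref{S3}.
Let $t\mapsto P_t$ be a family of bounded projections on $H^{1/2}(\partial\Sigma,E)$ which is $C^1$ in the operator norm, and let $B_t$ be the range of $P_t$.
We call $B=\{B_t\}$ an \emph{elliptic family} if each $D_t$ is selfadjoint on $\{u\in H^1;\ u|_{\partial\Sigma}\in B_t\}$.
A dynamics $U$ is \emph{subject to} $B$ if $\cB_U$ contains every compactly supported $\phi\in C^1(\R,H^1(\Sigma,E))$ with $\phi(t)|_{\partial\Sigma}\in B_t$ for all $t$.
\end{defi}

\begin{rem}
Transmission conditions form an elliptic family, and so do the APS conditions of a smooth family of invertible boundary operators anticommuting with $c_t(\eta)$.
Suppose that the Cauchy problem for an elliptic family has smooth solutions for all initial times and all data in $C^\infty_\cc$, as in the conclusion of \cite[Theorem~4.1]{BG}.
For such a solution $\psi$ and $\phi$ as above, $\frac{d}{dt}(\phi,\psi)_\cH=(\cD\phi,\psi)_\cH$, and scalar products of solutions are constant.
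Hence the solutions define a dynamics subject to $B$.
We make no other use of that theorem.
\end{rem}

\begin{thm}\label{thm:nogot}
Assume \ref{S1}--\ref{S3}.
Let $D_{t_0}$ be anomalous and let $\delta$ be its constant from Theorem~\ref{thm:nogo}.
Let $U$ be a dynamics subject to any elliptic family.
Then there are times $t_j\to t_0$ and compact sets $K_j,K_j'$ with
\[
d_{t_0}(K_j,K_j')\ge\delta\qquad\text{and}\qquad\|1_{K'_j}U(t_j,t_0)1_{K_j}\|\ge\delta .
\]
\end{thm}

The proofs use a gauge transformation which has nonzero spectral flow, as in Vafa and Witten \cite{VW}, but which can be unwound through the boundary.
We combine it with the winding number invariant of almost commuting unitaries of Exel and Loring \cite{ExL}.

\subsection{An index computation}
Let $D$ be anomalous.
The Chern character is rationally onto the even cohomology.
By Poincar\'e duality there is therefore a smooth map $p$ from $\partial\Sigma$ to the orthogonal projections on some $\C^k$ such that
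\begin{equation}\label{eq:m}
m:=\int_{\partial\Sigma}\hat A(\partial\Sigma)\,(\ch W_+-\ch W_-)\,\ch(\operatorname{im}p)\ne0 .
\end{equation}
Extend $p$ to a collar, constant in the normal direction.
Let $\rho$ be a real cutoff function supported in the collar and equal to $1$ near $\partial\Sigma$.
Put
\[
\Gamma_s=\exp(2\pi is\rho p)\colon\Sigma\to\mathrm U(k),\qquad 0\le s\le1 .
\]
Then $\Gamma_0=1$, and $\Gamma:=\Gamma_1$ equals $1$ near $\partial\Sigma$.

\begin{lem}\label{lem:index}
Let $H$ be a generalized extension of a Dirac-type operator on $E\otimes\C^k$ with symbol $c\otimes1$, and let $\Pi=1_{[0,\infty)}(H)$.
Then $\Pi\Gamma\Pi$ is Fredholm on $\operatorname{im}\Pi$ with index $\pm m$.
\end{lem}

\begin{proof}
Extend the bundles and the differential operator to the double $\tilde\Sigma$, and extend $\Gamma$ by $1$.
Call the resulting selfadjoint Dirac-type operator $\tilde D$ and put $\tilde\Pi=1_{[0,\infty)}(\tilde D)$.
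By the index theorem for Toeplitz operators \cite{BD}, $\tilde\Pi\Gamma\tilde\Pi$ is Fredholm with index
\[
\pm\int_{\tilde\Sigma}\hat A(\tilde\Sigma)(\ch W_+-\ch W_-)\ch(\Gamma).
\]
On the collar $\Gamma$ is the suspension of $p$, so this number is $\pm m$.

Let $f\in C^\infty_\cc(\Sigma)$ equal $1$ on $\supp(\Gamma-1)$, and let $\eps=d(\supp f,\partial\Sigma)$.
By interior elliptic regularity, $f$ maps $\dom H$ boundedly into the $H^1$-sections supported in $\supp f$.
So $f(H+i)^{-1}$ is compact.
Consequently $\nu(H)f$ is compact for every bounded Borel function $\nu$ vanishing at infinity, and likewise for $\tilde D$.

For smooth $u$ and $|t|<\eps$, the section $e^{it\tilde D}fu$ is smooth and supported in the interior of $\Sigma$.
Hence it equals $e^{itH}fu$.
Choose a smooth $\chi$ with limits $0$ at $-\infty$ and $1$ at $+\infty$ whose Fourier transform is supported in $(-\eps,\eps)$.
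Then $\chi(H)f=\chi(\tilde D)f$.

Extend $\Pi$ and $\tilde\Pi$ by zero to $L^2(\tilde\Sigma,E\otimes\C^k)\oplus\cH_\partial$.
By the above, $(\Pi-\tilde\Pi)f$ and its adjoint are compact.
Thus $1+\Pi(\Gamma-1)\Pi$ and $1+\tilde\Pi(\Gamma-1)\tilde\Pi$ differ by a compact operator, and the lemma follows.
\end{proof}

We will also use the following result of Lesch \cite[Corollary~3.5 and Theorem~3.6]{Le}.
Let $H$ be selfadjoint and Fredholm, and let $b$ be bounded, selfadjoint and $H$-compact.
Then $1_{[0,\infty)}(H+b)-1_{[0,\infty)}(H)$ is compact, and the spectral flow of $(H+sb)_{0\le s\le1}$ is, up to sign, the index of this pair of projections.

\subsection{The static case}
Fix a smooth $\theta\colon\R\to[0,1]$ which vanishes on $(-\infty,-\frac12]$ and equals $1$ on $[\frac12,\infty)$.
Then $\zeta=e^{2\pi i\theta}-1$ has compact support.
Write $\zeta(x)=\int\hat\zeta(r)e^{irx}\,dr$.
Fix $R>0$ and $\varphi\in C_c^\infty((-R,R))$ with $\|\varphi-\hat\zeta\|_{L^1}\le\frac14$.
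Operators are tensored with $\C^k$ where necessary.

\begin{prop}\label{prop:wind}
There is a $\Lambda_0$, depending only on the principal symbol of $D$, such that the following holds.
If $\Lambda\ge\Lambda_0$ and the generalized extension $H$ has no essential spectrum in $(-\Lambda,\Lambda)$, then for some $s\in[0,1]$
\[
\Big\|\Big[\Gamma_s,\int\varphi(r)e^{irH/\Lambda}\,dr\Big]\Big\|\ge\frac32 .
\]
\end{prop}

\begin{proof}
Since $\Gamma-1$ is supported in the interior, $\Gamma$ and $\Gamma^*$ preserve $\dom H$.
The operator $b=\Gamma H\Gamma^*-H=-i\Gamma c(d\Gamma^*)$ is a smooth Hermitian endomorphism supported in the interior.
It is therefore $H$-compact, and all $H_s=H+sb$ have the same essential spectrum.
By Lemma~\ref{lem:index} and the result of Lesch, this path has spectral flow $\pm m$.

Consider the unitary operators $V_s=1+\zeta(H_s/\Lambda)$.
The operators $V_s-1$ have uniformly bounded finite rank.
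Duhamel's formula gives
\[
\|V_s-V_{s'}\|\le|s-s'|\,\|b\|\,\Lambda^{-1}\int|r\hat\zeta(r)|\,dr .
\]
Put $\Lambda_0=1+\|b\|\int|r\hat\zeta(r)|\,dr$.
Then $\|V_sV_0^*-1\|<1$, so $s\mapsto\Tr\log(V_sV_0^*)$ is a continuous logarithm of $\det V_s/\det V_0$.
Here $\log$ is the principal branch.

On the other hand, $\det V_s=e^{2\pi i\xi(s)}$, where $\xi(s)$ is the finite sum of the numbers $\theta(\lambda/\Lambda)-1_{[0,\infty)}(\lambda)$ over the eigenvalues $\lambda\in[-\frac\Lambda2,\frac\Lambda2]$ of $H_s$.
Adding to $\xi(s)$ the spectral flow over $[0,s]$ gives a continuous function of $s$.
Since $H_1=\Gamma H_0\Gamma^*$, we have $\xi(1)=\xi(0)$ and $V_1=\Gamma V_0\Gamma^*$.
Hence
\begin{equation}\label{eq:EL}
\Tr\log(\Gamma V_0\Gamma^*V_0^*)=\pm2\pi i\,m\neq0 .
\end{equation}

Suppose that $\|[\Gamma_s,V_0]\|<2$ for all $s$.
Then $-1$ is never in the spectrum of $\Gamma_sV_0\Gamma_s^*V_0^*$.
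This operator has determinant $1$, and it differs from the identity by an operator of bounded finite rank.
So $\Tr\log(\Gamma_sV_0\Gamma_s^*V_0^*)$ is continuous in $s$, takes values in $2\pi i\mathbb Z$ and vanishes at $s=0$.
This contradicts \eqref{eq:EL}.
Hence $\|[\Gamma_s,\zeta(H/\Lambda)]\|=2$ for some $s$.
Replacing $\hat\zeta$ by $\varphi$ changes this norm by at most $\frac12$.
\end{proof}

\begin{lem}\label{lem:signal}
There is a $\delta>0$, depending only on $g$, $\varphi$ and the family $\Gamma_s$, with the following property.
Let $T(r)$, $|r|\le R$, be a strongly continuous family of unitaries on $L^2(\Sigma,E)\oplus\cH_\partial$ such that $\|[\Gamma_s,\int\varphi(r)T(r)\,dr]\|\ge1$ for some $s$.
Then there are $r$ and compact sets $K,K'$ with $d(K,K')\ge\delta$ and $\|1_{K'}T(r)1_K\|\ge\delta$.
\end{lem}

\begin{proof}
For some $r$ we have $\|[\Gamma_s,T(r)]\|\ge(2\|\varphi\|_{L^1})^{-1}$.
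So the real or imaginary part $f$ of some matrix entry of $\Gamma_s$ satisfies
\[
\|[f,T(r)]\|\ge\kappa:=(4k^2\|\varphi\|_{L^1})^{-1}.
\]
We have $|f|\le1$, and $f$ is $\ell$-Lipschitz with $\ell$ independent of $s$.
Put $a=\kappa/6$ and $\eps=\kappa a^2/100$.
Then $3a+48\eps a^{-2}<\kappa$, so the hypothesis of Lemma~\ref{lem:comm} must fail.
This gives $K,K'$ with $d(K,K')\ge a/\ell$ and $\|1_{K'}T(r)1_K\|>\eps$.
Take $\delta=\min\{a/\ell,\eps\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Subtracting a constant from $D$ and $H$ changes neither the symbol nor the conclusion.
So we may assume that the interval is $(-\Lambda,\Lambda)$.
Apply Proposition~\ref{prop:wind}, and then Lemma~\ref{lem:signal} with $T(r)=e^{irH/\Lambda}$.
The resulting $r$ is nonzero, since $K$ and $K'$ are disjoint.
If $r>0$, pass to the adjoint and interchange $K$ and $K'$.
\end{proof}

\subsection{The time-dependent case}
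We prove Theorem~\ref{thm:nogot} by freezing the coefficients on the time scale $1/\Lambda$.
Let $t_0=0$, and let $H$ be $D_0$ with the boundary condition $B_0$.
By the closed graph theorem $\|u\|_{H^1}\le C\|(H+i)u\|$ on $\dom H$, so $H$ has discrete spectrum.
Let $\Lambda$ be large and put $A=H/\Lambda$ and $T(r)=U(0,r/\Lambda)$.
The constants below do not depend on $\Lambda$.

\step{(1.) An approximate evolution equation.}
Take a bounded right inverse $H^{1/2}\to H^1$ of the trace map and multiply it by a cutoff function of $\Lambda\,d_0(\cdot,\partial\Sigma)$.
The $L^2$-norm of a section over the collar of width $1/\Lambda$ is at most $C\Lambda^{-1/2}$ times its $H^1$-norm.
So we obtain a right inverse $\cE$ with
\[
\|\cE\|_{H^{1/2}\to L^2}\le C\Lambda^{-1/2},\qquad\|\cE\|_{H^{1/2}\to H^1}\le C\Lambda^{1/2}.
\]
For $u\in\dom H$ the section $\phi(t)=u+\cE(P_t-P_0)(u|_{\partial\Sigma})$ has boundary values in $B_t$.
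For $|t|\le R/\Lambda$ it satisfies
\[
\|\phi(t)-u\|\le C\Lambda^{-3/2}\|u\|_{H^1},\qquad\|\cD\phi(t)-iHu\|\le C\Lambda^{-1/2}\|u\|_{H^1}.
\]
Since $U$ is subject to $B$, we have $\frac{d}{dt}U(0,t)\phi(t)=U(0,t)\cD\phi(t)$.
Put $\tilde T(r)u=T(r)\phi(r/\Lambda)$.
Using $\|u\|_{H^1}\le C\Lambda\|(A+i)u\|$, we get for $|r|\le R$
\begin{equation}\label{eq:approx}
\|\tilde T(r)u-T(r)u\|+\|\tilde T'(r)u-iT(r)Au\|\le C\Lambda^{-1/2}\|(A+i)u\| .
\end{equation}

\step{(2.) Comparison with the frozen dynamics.}
Let $N\ge1$ and $\Pi_N=1_{[-N,N]}(A)$.
By \eqref{eq:approx}, the derivative of $\tilde T(r)e^{-irA}\Pi_N$ has norm at most $CN^2\Lambda^{-1/2}$.
Since $\tilde T(0)$ is the identity, it follows that
\[
\|(T(r)-e^{irA})\Pi_N\|\le CN^2\Lambda^{-1/2}.
\]
Put $\Phi=\int\varphi(r)T(r)\,dr$ and $\Phi_0=\int\varphi(r)e^{irA}\,dr$.
Integration by parts and \eqref{eq:approx} give
\[
\|\Phi Au\|\le C\|u\|+C\Lambda^{-1/2}\|(A+i)u\|.
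\]
Inserting $u=A^{-1}(1-\Pi_N)v$ yields $\|\Phi(1-\Pi_N)\|\le C/N+C\Lambda^{-1/2}$.
Moreover, $\|\Phi_0(1-\Pi_N)\|\le C/N$.
With $N=\Lambda^{1/8}$ we conclude that $\|\Phi-\Phi_0\|\to0$ as $\Lambda\to\infty$.

\step{(3.) Conclusion.}
By Proposition~\ref{prop:wind}, for each large $\Lambda$ there is an $s$ with $\|[\Gamma_s,\Phi]\|\ge1$.
Lemma~\ref{lem:signal} provides $r\in[-R,R]$ and sets $K,K'$ for $T(r)$.
Passing to the adjoint $U(r/\Lambda,0)$ and letting $\Lambda\to\infty$ proves Theorem~\ref{thm:nogot}.
\qed

\section{Examples}\label{sec:examples}

\subsection{Atiyah-Patodi-Singer conditions}
The first application concerns all Dirac-type operators, anomalous or not.

\begin{cor}
Assume \ref{S1}--\ref{S3} and let $U$ be a dynamics subject to an elliptic family $B$.
If $U$ has finite speed, then each $B_t$ is preserved by multiplication with $C^\infty(\partial\Sigma)$.
In particular, a dynamics subject to APS conditions never has finite speed.
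\end{cor}

\begin{proof}
Let $b,b'\in B_{t_0}$.
Extend $P_tb$ and $P_tb'$ to sections $\phi,\phi'$ as in Definition~\ref{def:regular}, cut off away from $t_0$.
By Theorem~\ref{thm:local} and \eqref{eq:BU}, $\omega(f\phi,\phi')=0$ for all $f\in C^\infty(M)$.
Apply Green's formula and let $f$ concentrate at time $t_0$.
This gives $\int_{\partial\Sigma}\langle c_{t_0}(\eta)fb,b'\rangle=0$ for all $f\in C^\infty(\partial\Sigma)$.
As $b'$ is arbitrary, selfadjointness implies $fb\in B_{t_0}$.

It follows that the orthogonal projection onto the $L^2$-closure of $B_{t_0}$ commutes with all functions, so it is a bundle endomorphism.
The APS projection is not, since its principal symbol takes complementary values at $\xi$ and $-\xi$.
\end{proof}

\subsection{Four-dimensional spacetimes}
In the physical dimension the obstruction of Section~\ref{sec:chiral} is the only one.

\begin{cor}
Let $\Sigma$ be a compact connected spin $3$-manifold with boundary and $D$ a Dirac-type operator.
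Then $D$ always has a causal selfadjoint extension.
It has one with discrete spectrum if and only if $W_+$ and $W_-$ have the same rank and the same degree on each component of $\partial\Sigma$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:static}.
If the ranks or the degrees differ, then $D$ is anomalous and Theorem~\ref{thm:nogo} applies.

Otherwise $W_+$ and $W_-$ are unitarily isomorphic over the surface $\partial\Sigma$.
Such an isomorphism and its inverse define a Hermitian involution $\mu$ of $E|_{\partial\Sigma}$ which anticommutes with all $c(\xi)$.
The Hermitian involution $ic(\eta)\mu$ anticommutes with $c(\eta)$, and with $c(\eta)c(\xi)$ for tangential $\xi$.
Its $+1$-eigenbundle $L$, the usual MIT bag condition, is therefore Lagrangian, and it is elliptic by \cite[Corollary~7.23]{BB}.
So $D$ is selfadjoint on the $H^1$-sections with boundary values in $L$.
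This extension has discrete spectrum, and it is causal by Theorem~\ref{thm:local}.
\end{proof}

\subsection{A Weyl fermion in a ball}
For ordinary extensions the bound on the gaps can be made explicit.

\begin{prop}
Let $D$ be anomalous, let $p$ be as in \eqref{eq:m}, and put $\Lambda_p=\max_{\partial\Sigma}|c(dp)|$.
Then the essential spectrum of every causal selfadjoint extension $H$ of $D$ meets $[\lambda-\Lambda_p,\lambda+\Lambda_p]$ for every $\lambda\in\R$.
\end{prop}

\begin{proof}
Suppose that $\lambda$ has distance greater than $\Lambda_p$ from the essential spectrum.
On the collar, $[p,[p,D]]=i(2p-1)c(dp)$ is a Hermitian endomorphism of pointwise norm $|c(dp)|$, and $D-[p,[p,D]]$ commutes with $p$.
Let $\kappa$ be a cutoff function with values in $[0,1]$ which equals $1$ near $\partial\Sigma$.
If its support is close enough to $\partial\Sigma$, then
\[
H'=H-\lambda-\kappa\,[p,[p,D]]
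\]
is a selfadjoint Fredholm operator.

By Theorem~\ref{thm:local}, $\Gamma_s$ preserves $\dom H'$.
Near the boundary $\Gamma_s$ is a function of $p$.
So $\Gamma_sH'\Gamma_s^*-H'$ is an endomorphism supported in the interior, and thus $H'$-compact.
By the result of Lesch, $\Gamma_s$ commutes with $\Pi=1_{[0,\infty)}(H')$ up to compact operators.
Hence $\Pi\Gamma_s\Pi$ is a continuous family of Fredholm operators.
Its index is $0$ at $s=0$ and, by Lemma~\ref{lem:index}, $\pm m\ne0$ at $s=1$.
This is a contradiction.
\end{proof}

\begin{ex}
Let $D=-i\sum\sigma_j\partial_j$ on the unit ball in $\R^3$, where the $\sigma_j$ are the Pauli matrices.
The projection $p(x)=\frac12(1+\sum x_j\sigma_j)$ on $S^2$ defines the Hopf bundle, so $m=\pm1$.
At the north pole $c(dp)=\frac12(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)$, which has norm $1$.
By symmetry $\Lambda_p=1$.

Thus $D$ has no smooth local selfadjoint boundary condition \cite{GUV}, but it does have causal selfadjoint extensions.
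Each of them has essential spectrum in every closed interval of length $2$.
Each extension with discrete spectrum transmits signals across a fixed distance in arbitrarily short time.
\end{ex}

\end{document}
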